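\documentclass[12pt,a4paper]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,bm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\co}{co}
\newcommand{\topic}[1]{\par\medskip\noindent\emph{#1.}\ }

\title[Collective Sampling with Many States]{Collective Sampling with Many States: The Exact Scope of Concavification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zhou (2023) characterizes equilibria of collective sequential sampling by concavification, assuming two states, continuous beliefs and no discounting, and asks whether the characterization extends to more states. I determine exactly when it does. With finitely many states, and with jumps allowed, it is valid for all preferences if and only if every reachable belief is visited with probability one in some state. Under this condition it covers every collective stopping rule, belief-dependent costs and unequal discount rates. For an arbitrary belief process, I find the exact worst-case ratio between the best deviation and the concave closure. For continuous beliefs, the condition says that beliefs move on a finite tree. For independent signals that never rule out a state, it forces two states and a Brownian or nearest-neighbor log-likelihood ratio.
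\end{abstract}

\maketitle

\section{Introduction}

A group that gathers evidence before acting usually entertains more than two hypotheses. A safety board may be weighing several causes of an accident. Some evidence trickles in, and some settles the matter at a stroke. Members differ in what they want done and in how long they are willing to wait, and a voting rule decides when the inquiry closes. Can such a game be solved by a static calculation over posterior beliefs?

With two states, continuous beliefs and no discounting, it can. \citet[Theorem 3]{zhou} shows that a profile of sampling regions is an equilibrium exactly when each player's payoff attains a concave closure, taken over the beliefs at which the others allow her to stop. The concluding section of that paper leaves two extensions open. The first is many states. Some Bayes-plausible distributions then cannot be generated by stopping, and Zhou asks whether the feasible ones are nevertheless rich enough to make the concavification conditions necessary. The second is discounting, which seems to call for a description of the feasible joint laws of dates and beliefs.

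This paper answers the first question with a necessary and sufficient condition, and handles discounting for every process that meets it. Say that a belief process has \emph{sure passage} if each belief it can reach is visited with probability one in at least one state. A continuous process with two states has this property, since higher beliefs are certain to be visited in the high state and lower beliefs in the low state. So do several processes with many states, with or without jumps.

Under sure passage, Theorem \ref{t:exante} reduces each player's stopping problem to the choice of a measure over beliefs, subject to one linear constraint per state. Discounting changes only the coordinates in which these constraints are written, so joint laws of dates and beliefs are not needed. Theorem \ref{t:concave} then characterizes equilibria by concavification for every collective stopping rule, all flow costs and all profiles of discount rates.

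Theorem \ref{t:converse} shows that the condition cannot be weakened. If sure passage fails, then under every stopping rule some game has an equilibrium that violates the concavification conditions. Under unilateral stopping, the failure already occurs among identical players who only want to guess the state. Theorem \ref{t:ratio} measures the failure. When sampling is free, the share of the concave closure that an unconstrained player can guarantee for all nonnegative payoffs is exactly
\[
\inf_{y\text{ reachable}}\ \max_{\theta}\ \PP(\text{belief } y\text{ is visited}\mid\text{state }\theta).
\]

Two applications make the condition explicit. Continuous beliefs have sure passage if and only if they move on a finite tree of line segments (Proposition \ref{p:tree}). Independent signals that never rule out a state have sure passage if and only if there are two states and the log-likelihood ratio is a Brownian motion with drift or a nearest-neighbor walk (Proposition \ref{p:levy}). In particular, for Gaussian signals the answer to Zhou's question is negative as soon as there are three states.

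Section \ref{s:model} sets up the game. Section \ref{s:sure} treats sure passage, and Section \ref{s:general} treats arbitrary processes. The applications are in Section \ref{s:app}, and Section \ref{s:end} discusses extensions and limits. The appendices contain the proofs.

\subsection{Related Literature}
The results connect three lines of work.

\topic{Collective Information Acquisition}
The game, the sets $C_i$ and $S_i$ that describe a player's influence, and the form of the equilibrium conditions are due to \citet{zhou}, who also sketches an adaptation to conclusive Poisson news with two states. \citet{chan} study a two-state committee with unequal patience by dynamic programming.

\topic{Optimal Stopping and Concavification}
The ex ante approach to sampling, including the representation of flow costs by a function of the posterior, comes from \citet{morris}. For general Markov processes, \citet{dynkin} describes stopping values and \citet{rost} describes stopping distributions, both through the whole cone of excessive functions. My question is when finitely many linear constraints can replace that cone. For one-dimensional diffusions, \citet{dayanik} absorb discounting into a change of coordinates. My coordinates are Martin kernels, used in optimal stopping by \citet{salminen}, and they reduce to those of Dayanik and Karatzas in that case. For diffusions on a star, see \citet{karatzas} and \citet{lempa} on optimal stopping, \citet{bayraktar} on embedding, and \citet{hobson} on a multi-player game. Those papers start from a given process, whereas I identify all the processes for which concavification works.

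\topic{Static Information Provision}
The necessity argument uses the experiment that maximizes the probability of one posterior, familiar from the prosecutor example of \citet{kg}. \citet{ni} ask when a sender who chooses sequentially from a limited set of experiments attains the persuasion optimum for a given payoff. Here signals are exogenous, control is shared, and the criterion applies to all payoffs at once.

\section{A Model of Collective Sampling with Many States}\label{s:model}

\subsection{Model Setup}
The set of players $N$ and the set of states $\Theta$ are finite, each with at least two elements. Beliefs are vectors in the simplex $\Delta(\Theta)$, whose vertices are denoted $e_\theta$. The common prior $\pi$ has full support. The public belief $(p_t)_{t\ge0}$ takes values in a closed set $E\subset\Delta(\Theta)$ and has law $\PP_p$ when started at $p$. Let $R(p)$, the set of \textbf{reachable beliefs}, be the smallest closed set that contains the path $\PP_p$-almost surely.

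\begin{assumption}\label{a:main}
The belief process satisfies the following conditions.
\begin{enumerate}
\item[(i)] It is a Hunt process: time-homogeneous, strong Markov, right-continuous with left limits, and quasi-left-continuous.
\item[(ii)] Under each $\PP_p$ it is a martingale whose limit $p_\infty$ is a vertex.
\item[(iii)] $E=R(\pi)$.
\end{enumerate}
\end{assumption}

The assumption is maintained throughout. Every Feller process satisfies (i).\footnote{Filtrations are completed as usual. Expectations of hitting functionals are then universally measurable in the starting point, which suffices for all integrals below.} Condition (ii) says that the state is learned in the limit, and (iii) discards beliefs that never arise.

Let $I$ be the set of points of $E$ other than the vertices. For closed $A\subset E$ and relatively open $C\subset I$, write
\[
T_A:=\inf\{t\ge0:p_t\in A\},\qquad T_y:=T_{\{y\}},\qquad \tau_C:=T_{E\setminus C},\qquad \zeta:=\tau_I .
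\]
Thus $\zeta\in[0,\infty]$ is the date at which the state becomes known.

A \textbf{collective stopping rule} is a nonempty family $\cG$ of nonempty coalitions that is closed under taking supersets. At each instant, every player votes privately and reversibly to stop or to continue. Sampling ends the first time that the players voting to stop form a coalition in $\cG$, and at $\zeta$ at the latest. If it ends at $\tau$, player $i$ receives
\[
J_i(p,\tau):=\EE_p\Big[e^{-r_i\tau}u_i(p_\tau)-\int_0^\tau e^{-r_is}c_i(p_s)\dd s\Big].
\]
Here $r_i\ge0$, and $u_i$ and $c_i\ge0$ are bounded Borel functions. At $\tau=\infty$ the discount factor is $1$ if $r_i=0$ and $0$ otherwise.\footnote{So a patient player who samples forever collects $u_i(p_\infty)$, which is the value that the concave closures in \citet{zhou} assign to full information. Zhou's model normalizes this payoff to zero. For a two-state diffusion, that normalization is recovered by setting $u_i=0$ at any vertex that is not reached in finite time.}

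\subsection{Preliminaries: Strategies and Sure Passage}
A strategy is a progressively measurable process of votes. A pure Markov strategy is a relatively open \textbf{sampling region} $\cO_i\subset I$, outside which $i$ votes to stop. Given a profile $\bm\cO=(\cO_i)_{i\in N}$, define
\[
\cO:=\bigcap_{G\in\cG}\bigcup_{j\in G}\cO_j,\qquad
C_i:=\bigcap_{G\in\cG:\,i\notin G}\ \bigcup_{j\in G}\cO_j,\qquad
S_i:=\bigcap_{G\in\cG}\ \bigcup_{j\in G\setminus\{i\}}\cO_j ,
\]
where an empty intersection equals $I$. Then $S_i\subset\cO\subset C_i$. Sampling ends at $\tau_\cO$, and player $i$ obtains $U_i(p):=J_i(p,\tau_\cO)$.

Call a stopping time $\tau$ \textbf{feasible} for $i$ if $\tau\le\tau_{C_i}$ and $p_\tau\notin S_i$ almost surely. These are exactly the times she can induce. Indeed, the others end the game outside $C_i$, and no decisive coalition can form in the open set $S_i$. Conversely, she induces a feasible $\tau$ by voting to stop from $\tau$ onward. The profile is an \textbf{equilibrium} if $U_i(p)\ge J_i(p,\tau)$ for all $i$, all $p\in I$ and all $\tau$ feasible for $i$. This is pure-strategy Markov perfect equilibrium, with non-Markov deviations allowed.

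Identify state $\theta$ with the event $\{p_\infty=e_\theta\}$. When $p(\theta)>0$, let $\PP^\theta_p$ be $\PP_p$ conditioned on this event.

\begin{definition}
The belief process has \textbf{sure passage} if, for all $p\in I$ and $y\in R(p)\cap I$, there is a state $\theta$ with $p(\theta)>0$ and $\PP_p^\theta(T_y<\infty)=1$.
\end{definition}

\begin{example}\label{e:binary}
Let $|\Theta|=2$ and let paths be continuous, as in \citet{zhou}. A belief between $p$ and $e_\theta$ is surely visited in state $\theta$.
\end{example}

\begin{example}\label{e:news}
Let $\Theta=\{0,\dots,k\}$. Each state $\theta\ge1$ is revealed by news arriving at rate $\lambda_\theta>0$, and no news arrives in state $0$. All reachable beliefs in $I$ lie on the no-news path, which is surely followed in state $0$.
\end{example}

\begin{example}
Players observe $\mathrm dZ_t=\mu_\theta\dd t+\mathrm dB_t$, where $B$ is a Brownian motion and the drifts $\mu_\theta\in[-1,1]$ are distinct and include $\pm1$. In addition, state $\theta$ is revealed at rate $(1-\mu_\theta^2)/2$. Without news, $p_t(\theta)$ is proportional to $\pi(\theta)e^{\mu_\theta Z_t}$. Each point of this curve is surely visited under one of the two extreme drifts.
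\end{example}

\section{Collective Stopping under Sure Passage}\label{s:sure}

Sure passage is assumed in this section.

\subsection{Ex Ante Reformulation of the Game}
Fix a player and drop her index. Write $H_y(p):=\EE_p[e^{-rT_y};\,T_y<\infty]$. I first attach to each belief $p$ a vector $\psi(p)\in\RR_+^\Theta$, its \textbf{discounted belief}, and to each state a weight $\beta_\theta$.

If $r=0$, set $\psi(p):=p$ and $\beta_\theta:=1$. If $r>0$, call $e_\theta$ \emph{accessible} when $H_{e_\theta}(\pi)>0$. Put $y_n=e_\theta$ for all $n$ in that case. Otherwise choose $y_n\in I$ with $y_n\to e_\theta$, which is possible because the path converges to $e_\theta$ in state $\theta$. Define
\begin{equation}\label{eq:psi}
\psi_\theta(p):=\pi(\theta)\lim_{n\to\infty}\frac{H_{y_n}(p)}{H_{y_n}(\pi)}\quad(p\in I),\qquad
\psi(e_\theta):=e_\theta,\qquad
\beta_\theta:=\frac{H_{e_\theta}(\pi)}{\pi(\theta)} .
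\end{equation}

\begin{lemma}\label{l:psi}
The limit in \eqref{eq:psi} exists and is finite. It is positive if and only if $p(\theta)>0$.
\end{lemma}

In Example \ref{e:news} with $r>0$, for instance, $\psi_\theta(p)=p(\theta)$ and $\beta_\theta=\lambda_\theta/(\lambda_\theta+r)$ for $\theta\ge1$. For the silent state, $\beta_0=0$ and $\psi_0(p)=e^{rt}p(0)$, where $t$ is the date at which the no-news path from $\pi$ reaches $p$.

A \textbf{policy at $p\in I$} is a finite nonnegative measure $m$ on $E$ such that
\[
\int\psi\dd m=\psi(p).
\]
For $r=0$ this is Bayes plausibility. A policy is \textbf{simple} if its support $D$ is finite, and \textbf{basic} if, in addition, the vectors $\psi(y)$, $y\in D$, are linearly independent. A basic policy has at most $|\Theta|$ atoms.

To a stopping time $\tau\le\zeta$, associate the measure $m_\tau$ given by
\begin{equation}\label{eq:m}
\begin{aligned}
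m_\tau(A)&:=\EE_p[e^{-r\tau};\,p_\tau\in A]\quad\text{for }A\subset I,\\
m_\tau(e_\theta)&:=\psi_\theta(p)-\EE_p[e^{-r\tau}\psi_\theta(p_\tau);\,\tau<\zeta].
\end{aligned}
\end{equation}
For $r=0$ this is the law of $p_\tau$. Finally, let $R_C(p)$ be the smallest closed set that contains the path stopped at $\tau_C$, $\PP_p$-almost surely.

\begin{theorem}\label{t:exante}
Assume sure passage. Fix $r\ge0$, $p\in I$ and a relatively open $C\subset I$.
\begin{enumerate}
\item[(a)] If $\tau\le\tau_C$, then $m_\tau$ is a policy at $p$ carried by $R_C(p)$.
\item[(b)] Let $m$ be a basic policy at $p$ with support $D\subset R_C(p)$, and let $\tau:=T_{D\cap I}\wedge\zeta$. Then $m_\tau=m$, and almost surely $p_\tau\in D$ and $\tau\le\tau_C$.
\item[(c)] Exactly one simple policy at $p$ is carried by $R_C(p)\setminus C$. It is basic and equals $m_{\tau_C}$.
\end{enumerate}
\end{theorem}

Part (b) is the substantive claim. It says that a player who waits for the support of a basic policy cannot miss it, and cannot be stopped by the others on the way. Sampling costs also have a static form, even when full learning is infinitely costly.

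\begin{lemma}\label{l:cost}
There is a function $\phi:E\to(-\infty,\infty]$, bounded below, finite on $I$, and bounded if $r>0$, such that for all $p\in I$ and $\tau\le\zeta$,
\begin{equation}\label{eq:cost}
\EE_p\int_0^\tau e^{-rs}c(p_s)\dd s=\EE_p[e^{-r\tau}\phi(p_\tau)]-\phi(p).
\end{equation}
\end{lemma}

\subsection{Equilibrium Characterization}
Restore the index $i$, so that player $i$'s policies are defined with her own rate $r_i$. Take any $\phi_i$ as in Lemma \ref{l:cost}. Her net payoff is
\[
g_i(y):=u_i(y)-\phi_i(y)\quad(y\in I),\qquad
g_i(e_\theta):=\beta_{i,\theta}\,[u_i(e_\theta)-\phi_i(e_\theta)],
\]
and its \textbf{concave closure} is
\begin{equation}\label{eq:V}
V_i(p):=\sup\Big\{\int g_i\dd m:\ m\text{ is a simple policy at $p$ carried by }R_{C_i}(p)\setminus S_i\Big\}.
\end{equation}
The name is literal. With $h=\sum_\theta\psi_{i,\theta}$, the ratio $V_i(p)/h(p)$ is the height, above $\psi_i(p)/h(p)$, of the convex hull of the points $(\psi_i(y),g_i(y))/h(y)$ for $y\in R_{C_i}(p)\setminus S_i$. Neither $\psi_i$ nor $g_i$ depends on the strategy profile or on $\cG$.

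\begin{theorem}[Concavification]\label{t:concave}
Assume sure passage. For any rule $\cG$ and any $(u_i,c_i,r_i)_{i\in N}$, the supremum of $J_i(p,\tau)$ over feasible $\tau$ is $\phi_i(p)+V_i(p)$. A profile $\bm\cO$ is an equilibrium if and only if, for every $i\in N$:
\begin{enumerate}
\item[(i)] for $p\in\cO$, the unique simple policy $m$ of player $i$ at $p$ that is carried by $R_\cO(p)\setminus\cO$ satisfies $\int g_i\dd m=V_i(p)$;
\item[(ii)] for $p\in I\setminus\cO$, $g_i(p)=V_i(p)$.
\end{enumerate}
\end{theorem}

In Example \ref{e:binary} with all $r_i=0$, the set $R_{C_i}(p)$ is the interval between the nearest beliefs at which the others force a stop. The policy in (i) splits $p$ between the endpoints of its sampling interval. The theorem then becomes Theorem 3 of \citet{zhou}.

\section{General Belief Processes}\label{s:general}

Now drop sure passage and consider \textbf{free sampling}: $r_i=0$ and $c_i=0$ for all $i$. With $\psi_i(p)=p$ and $\phi_i=0$, formula \eqref{eq:V} makes sense for every belief process. The \textbf{concavification conditions} are that $U_i=V_i$ on $I$ for all $i$.

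Because \eqref{eq:V} uses only reachable beliefs, it gives concavification its best chance. A closure over a larger set is larger still, so the failures below apply to it too.

\subsection{Necessity of Sure Passage}

\begin{theorem}\label{t:converse}
Fix any rule $\cG$. Under free sampling, the following are equivalent.
\begin{enumerate}
\item[(a)] The belief process has sure passage.
\item[(b)] For all terminal payoffs, every equilibrium under $\cG$ satisfies the concavification conditions.
\item[(c)] When $u_i(p)=\max_\theta p(\theta)$ for all $i$, every equilibrium under unilateral stopping (the rule in which all nonempty coalitions are decisive) satisfies the concavification conditions.
\end{enumerate}
\end{theorem}

To see why (b) implies (a), consider a player who is rewarded only at the belief $y$. Her best static experiment produces $y$ with certainty in some state. Stopping can replicate this only if $y$ is surely visited in that state.

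Theorems \ref{t:concave} and \ref{t:converse} together show that concavification characterizes equilibria for all preferences exactly under sure passage. The counterexamples do not hinge on zero costs. If $r_i=0$ and \eqref{eq:cost} holds with a bounded $\phi_i$, replacing $u_i$ by $u_i+\phi_i$ reproduces them. Every belief process admits such a cost that is positive on $I$, namely the function $f$ in the proof of Lemma \ref{l:cost}.

\subsection{The Size of the Gap}
Fix a player, the sets $S\subset C$ that she faces, and $p\in I$. For a terminal payoff $u$, let $W[u]$ be the supremum of $\EE_p[u(p_\tau)]$ over feasible $\tau$, and let $V[u]$ be the concave closure at $p$. The worst case for concavification turns out to be a prize paid at a single belief.

\begin{theorem}\label{t:ratio}
Let $\rho:=\inf\{W[\one_y]/V[\one_y]:\ y\in E,\ V[\one_y]>0\}$. Under free sampling,
\[
\rho\,V[u]\le W[u]\le V[u]\qquad\text{for every bounded Borel }u\ge0,
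\]
and no constant larger than $\rho$ has this property. If $C=I$ and $S=\emptyset$, then
\[
\rho=\inf_{y\in R(p)\cap I}\ \max_{\theta:\,p(\theta)>0}\PP^\theta_p(T_y<\infty).
\]
\end{theorem}

\section{Applications}\label{s:app}

\subsection{Gradual Learning}
Zhou's question concerns continuous beliefs, and for these the answer is geometric. A \emph{finite tree} is a connected union of finitely many line segments that contains no cycle.

\begin{proposition}\label{p:tree}
A belief process with continuous paths has sure passage if and only if $R(p)$ is a finite tree for every $p\in I$.
\end{proposition}

Such processes exist for any number of states. Join $\pi$ to each $e_\theta$ by a segment parametrized by $[0,1]$. On this star, run a Walsh Brownian motion that selects segment $\theta$ with probability $\pi(\theta)$ and is absorbed at the vertices. It is a martingale because $\sum_\theta\pi(\theta)(e_\theta-\pi)=0$. At any moment, this inquiry tests one hypothesis against all the rest.

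\subsection{Independent Sampling}
In Wald's setting, signals are independent and identically distributed given the state. Say that sampling is \textbf{independent and inconclusive} if full-support beliefs keep full support and, in each state, the vector $\ell_t:=(\log(p_t(\theta)/p_0(\theta)))_{\theta\in\Theta}$, taken modulo constant vectors, is a L\'evy process whose law does not depend on the full-support initial belief $p_0$.

\begin{proposition}\label{p:levy}
Independent and inconclusive sampling has sure passage if and only if $|\Theta|=2$ and the log-likelihood ratio is either a Brownian motion with drift or a continuous-time random walk with steps $\pm b$ for some $b>0$.
\end{proposition}

Within this class, therefore, Zhou's hypotheses can be relaxed only to nearest-neighbor walks.

With Gaussian signals $\mathrm dZ_t=\mu_\theta\dd t+\mathrm dB_t$ and at least three distinct drift vectors, the failure is total. Take three of the drifts. If they are affinely independent, two log-likelihood ratios form a nondegenerate planar Brownian motion with drift, which does not hit points. If they are collinear, these two ratios determine $t$ and one component of $Z_t$. Either way, each $y\in I\setminus\{\pi\}$ is visited from $\pi$ with probability zero. Hence $\rho=0$ for an unconstrained player at $\pi$.

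No change of coordinates repairs this. Suppose that $W[u]=\sup_{m\in\mathcal M}\int u\dd m$ for all $u$, for some family $\mathcal M$ of finitely supported nonnegative measures. Testing with $u=\one_y$ shows that no $m\in\mathcal M$ charges $I\setminus\{\pi\}$. Yet the indicator of that set has positive value.

\section{Concluding Remarks}\label{s:end}

Concavification in collective sampling rests on one property of the signals, sure passage. Given that property, the number of states, continuity and patience are immaterial. I close with an extension and the limits of the analysis.

\topic{Incomplete Learning}
For Feller martingales with $E=R(\pi)$, allowing limits other than vertices yields no new cases. Let $Z$ be the set of absorbing beliefs, which contains $p_\infty$ almost surely. If $Z$ is affinely independent, its points can serve as the states, and all the results apply. Otherwise, choose an affinely independent $D\subsetneq Z$ with $\pi$ in the relative interior of the convex hull $\co D$, and consider an unconstrained player at $\pi$. If $\PP_\pi(p_\infty\in D)<1$, then $W[\one_D]<1=V[\one_D]$. If this probability is one, then $E\subset\co D$, and $W[\one_y]=0<V[\one_y]$ for $y\in Z\setminus D$. In both cases concavification fails.

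\topic{What Remains}
Like \citet{zhou}, I characterize pure Markov equilibria only. Without sure passage, best responses are still described by excessive functions, as in \citet{dynkin} and \citet{rost}, and I offer no simpler exact description. Section \ref{s:general} concerns patient players. That suffices to refute a characterization for all preferences, but it does not classify the processes that admit some concavification at one fixed positive discount rate.

\appendix

\section{Proofs for the General Model}

Two standard facts are used repeatedly.
\begin{enumerate}
\item[(F1)] The mean of an integrable random vector in $\RR^d$ lies in the convex hull, and not merely the closed convex hull, of any set containing its values \citep{rubin}. Hence, if $m$ is a policy carried by $Y$ and $g$ is $m$-integrable, some simple policy carried by $Y$ gives $g$ the same integral.
\item[(F2)] The policies at $p$ carried by a given finite set form a bounded polyhedron, because each $\psi(y)$ is nonnegative and nonzero. Its extreme points are basic.
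\end{enumerate}

\subsection{Surely Visited Beliefs}
Let $p\in I$ and $y\in R(p)$. A coordinate that starts at zero stays there, so the support of $y$ lies in that of $p$. Let $\Theta(p,y)$ be the set of maximizers of $y(\theta)/p(\theta)$ over the support of $p$, and denote the maximum by $1/\alpha(p,y)\ge1$. For $y\in I$ and $p(\theta)>0$, optional stopping gives
\[
p(\theta)\,\PP^\theta_p(T_y<\infty)=y(\theta)\,\PP_p(T_y<\infty).
\]
Therefore
\begin{equation}\label{eq:bayes}
\max_{\theta:\,p(\theta)>0}\PP^\theta_p(T_y<\infty)=\frac{\PP_p(T_y<\infty)}{\alpha(p,y)},
\end{equation}
and every $\theta\in\Theta(p,y)$ attains the maximum.

For $p(\theta)>0$, define
\[
\Gamma_\theta(p):=\{y\in R(p):\theta\in\Theta(p,y)\},\qquad
Q^\theta_y:=\co\big(\{y\}\cup\{e_{\theta'}:\theta'\ne\theta\}\big).
\]
The set $\Gamma_\theta(p)$ is compact. It contains $p$, the vertex $e_\theta$ and no other vertex, and all points of $R(p)$ close enough to $e_\theta$. Each $y\in\Gamma_\theta(p)$ has $y(\theta)\ge p(\theta)>0$, so it is the unique maximizer of the $\theta$-coordinate on $Q^\theta_y$.

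Under sure passage, every point of $\Gamma_\theta(p)\cap I$ is surely visited in state $\theta$. In particular, $H_y(p)>0$ for all $y\in R(p)\cap I$.

\begin{lemma}\label{l:gate}
Assume sure passage, and let $y\in\Gamma_\theta(p)$.
\begin{enumerate}
\item[(a)] $\PP_p$-almost surely, $p_t\in Q^\theta_y$ for all $t\le T_y$.
\item[(b)] If $y\in I$, $z\in E$ and $z(\theta)\ge y(\theta)$, then $H_z(p)=H_y(p)H_z(y)$.
\item[(c)] If $z\in\Gamma_\theta(p)\setminus\{y\}$ and $z(\theta)\ge y(\theta)$, then $\lambda:=y(\theta)/z(\theta)<1$, $y\ge\lambda z$ coordinatewise, and $\Theta(p,z)\subset\Theta(p,y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $y=e_\theta$, then $Q^\theta_y$ is the whole simplex. Otherwise $p_{T_y}$ is almost surely either $y$ or a vertex other than $e_\theta$. So $p_{t\wedge T_y}=\EE_p[p_{T_y}\mid\mathcal F_t]\in Q^\theta_y$, and right-continuity gives this for all $t$ at once.

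(b) The case $z=y$ is trivial. Otherwise $z\notin Q^\theta_y$, so by (a) the belief $z$ can be visited only after $y$. Apply the strong Markov property at $T_y$.

(c) Here $y\in I$. I claim that $y\in Q^\theta_z$, which is clear if $z=e_\theta$. If $z\in I$, both beliefs are visited in state $\theta$, and $y$ comes first because $z\notin Q^\theta_y$. So the claim follows from (a) applied to $z$. The weight of $z$ in the resulting convex combination is $\lambda$, and it is below one since $y\ne z$. Thus $y\ge\lambda z$. For $\theta'\in\Theta(p,z)$,
\[
\frac{y(\theta')}{p(\theta')}\ge\lambda\frac{z(\theta')}{p(\theta')}=\lambda\frac{z(\theta)}{p(\theta)}=\frac{y(\theta)}{p(\theta)},
\]
so $\theta'\in\Theta(p,y)$.
\end{proof}

\subsection{Discounted Beliefs}

\begin{proof}[Proof of Lemma \ref{l:psi}]
The denominators are positive, since $E=R(\pi)$. If $p(\theta)=0$, the numerators eventually vanish. So let $p(\theta)>0$.

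If $H_{e_\theta}(p)>0$, then $H_{e_\theta}(\pi)\ge H_p(\pi)H_{e_\theta}(p)>0$. Thus $e_\theta$ is accessible and the ratio is a positive constant.

If $H_{e_\theta}(p)=0$, then in state $\theta$ the path from $p$ converges to $e_\theta$ within $I$. So there is $y\in\Gamma_\theta(p)\cap\Gamma_\theta(\pi)\cap I$. By Lemma \ref{l:gate}(b), the ratio equals $H_y(p)/H_y(\pi)\in(0,\infty)$ as soon as $y_n(\theta)\ge y(\theta)$.
\end{proof}

The proof also shows that $H_{e_\theta}=0$ on $I$ when $e_\theta$ is inaccessible. Write $d_\theta(p,\tau)$ for the number $m_\tau(e_\theta)$ in \eqref{eq:m}.

\begin{lemma}\label{l:d}
Assume sure passage. Let $r\ge0$, $p\in I$ and $\tau\le\zeta$.
\begin{enumerate}
\item[(a)] $d_\theta(p,\tau)\ge0$. In particular $\psi_\theta(p)\ge H_y(p)\psi_\theta(y)$ for $y\in I$, with equality if $p(\theta)>0$ and $y\in\Gamma_\theta(p)$.
\item[(b)] $\EE_p[e^{-r\tau};\,p_\tau=e_\theta]=\beta_\theta\,d_\theta(p,\tau)$.
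\item[(c)] If $\tau\le\tau_C$ and $e_\theta\notin R_C(p)$, then $d_\theta(p,\tau)=0$.
\item[(d)] If $\tau=T_A\wedge\zeta$ for a finite $A\subset I$, and $\PP_p(p_\tau=e_\theta)>0$, then $d_\theta(p,\tau)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $r=0$, optional stopping gives $d_\theta(p,\tau)=\PP_p(p_\tau=e_\theta)$. All claims follow from this and \eqref{eq:bayes}. Now let $r>0$.

(a) The strong Markov property gives $H_{y_n}(p)\ge\EE_p[e^{-r\tau}H_{y_n}(p_\tau);\,\tau<\zeta]$. Divide by $H_{y_n}(\pi)$ and apply Fatou's lemma. The second inequality is the case $\tau=T_y\wedge\zeta$. The equality follows from Lemma \ref{l:gate}(b) with $z=y_n$.

(b) If $e_\theta$ is inaccessible, both sides vanish. Otherwise $\beta_\theta\psi_\theta=H_{e_\theta}$ on $I$, and the claim is the strong Markov identity
\[
H_{e_\theta}(p)=\EE_p[e^{-r\tau}H_{e_\theta}(p_\tau);\,\tau<\zeta]+\EE_p[e^{-r\tau};\,p_\tau=e_\theta].
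\]

(c) If $p(\theta)=0$, then $0\le d_\theta(p,\tau)\le\psi_\theta(p)=0$. If $e_\theta$ is accessible, use (b). In the remaining case, $R(p)\cap I$ has points arbitrarily near $e_\theta$, so there is $y\in\Gamma_\theta(p)\cap I$ outside the closed set $R_C(p)$. This belief is not visited by time $\tau$. Using (a) twice,
\[
\psi_\theta(p)=H_y(p)\psi_\theta(y)
=\EE_p[e^{-r\tau}H_y(p_\tau)\psi_\theta(y);\,\tau<\zeta]
\le\EE_p[e^{-r\tau}\psi_\theta(p_\tau);\,\tau<\zeta].
\]
So $d_\theta(p,\tau)\le0$, and (a) gives equality.

(d) If $\PP_p(p_\tau=e_\theta,\ \tau<\infty)>0$, use (b). Otherwise there are points $y\in(\Gamma_\theta(p)\cap I)\setminus A$ arbitrarily near $e_\theta$. On the event $\{p_\tau=e_\theta\}$, the state is $\theta$ and $A$ is never visited, so $T_y<\tau$ almost surely there. The strong Markov property gives
\[
d_\theta(p,\tau)=d_\theta(p,\tau\wedge T_y)+\EE_p[e^{-rT_y};\,T_y<\tau]\;d_\theta(y,\tau).
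\]
It therefore suffices to make $d_\theta(y,\tau)$ positive. The equality in (a) yields $\psi_\theta(y)\ge\psi_\theta(p)>0$. Optional stopping yields $\PP_y(p_\tau=z)\le(1-y(\theta))/(1-z(\theta))$ for $z\in A$. Hence
\[
d_\theta(y,\tau)\ge\psi_\theta(p)-(1-y(\theta))\sum_{z\in A}\frac{\psi_\theta(z)}{1-z(\theta)},
\]
which is positive for $y$ near $e_\theta$.
\end{proof}

\subsection{Ex Ante Reformulation}
The next lemma is the classical Riesz decomposition for a finite transient chain. It does not need sure passage. Fix $r\ge0$, a relatively open $C\subset I$ and a finite $A\subset E$. Let $\sigma_z:=T_{A\setminus\{z\}}\wedge\tau_C$, and define
\[
h_y(z):=\EE_z[e^{-r(T_y\wedge\tau_C)};\,p_{T_y\wedge\tau_C}=y],\qquad
M_{zy}:=\EE_z[e^{-r\sigma_z};\,p_{\sigma_z}=y]\,\one_{y\ne z}.
\]
The matrix $M$ is indexed by $A\times A$.

\begin{lemma}\label{l:riesz}
If $v\in\RR^A$ and $v\ge Mv$, then $v=\sum_{y\in A}b_yh_y$ on $A$ for some $b_y\ge0$.
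\end{lemma}

\begin{proof}
A row sum of $M^k$ is at most the probability that the path, on $[0,\infty]$, moves at least $k$ times between distinct points of $A$. The path has left limits and converges, so it makes finitely many such moves. Thus $M^k\to0$, and $\mathrm{Id}-M$ is invertible.

For $z\ne y$, the strong Markov property at $\sigma_z$ gives $h_y(z)=(Mh_y)(z)$. Also $h_y(y)=1\ge(Mh_y)(y)$. So $(\mathrm{Id}-M)h_y=\gamma_y\one_y$ with $\gamma_y\ge0$, and invertibility forces $\gamma_y>0$. Take $b_y=(v-Mv)(y)/\gamma_y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:exante}]
(a) The identity $\int\psi\dd m_\tau=\psi(p)$ is built into \eqref{eq:m}. Nonnegativity follows from Lemma \ref{l:d}(a), and the claim about the support from Lemma \ref{l:d}(c).

(b) Put $A:=D\cap I$ and $\mu:=m_\tau$.

\emph{Step 1: $\mu=m$.} Fix $y\in A$ and $\theta\in\Theta(p,y)$, so that $\psi_\theta(y)>0$. By Lemma \ref{l:d}(a) and the definition of a policy,
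\[
\sum_{z\in A}m(z)H_y(z)\psi_\theta(y)\le\sum_{z\in A}m(z)\psi_\theta(z)\le\psi_\theta(p)=H_y(p)\psi_\theta(y).
\]
The strong Markov property at $T_A$ gives $H_y(p)=\sum_{z\in A}\mu(z)H_y(z)$. Hence
\begin{equation}\label{eq:dom}
\sum_{z\in A}m(z)H_y(z)\le\sum_{z\in A}\mu(z)H_y(z)\qquad\text{for all }y\in A.
\end{equation}

Now let $\theta$ be any state. Apply Lemma \ref{l:riesz} with $I$ in place of $C$, so that $h_y=H_y$. Lemma \ref{l:d}(a) gives $\psi_\theta\ge M\psi_\theta$ on $A$. So $\psi_\theta$ is a nonnegative combination of the functions $H_y$ on $A$, and \eqref{eq:dom} implies
\[
0\le\mu(e_\theta)=\psi_\theta(p)-\sum_{z\in A}\mu(z)\psi_\theta(z)
\le\psi_\theta(p)-\sum_{z\in A}m(z)\psi_\theta(z)=m(e_\theta).
\]
Thus $\mu$ is a policy carried by $D$. Linear independence gives $\mu=m$.

\emph{Step 2: $p_\tau\in D$.} The belief $p_\tau$ lies in $A$ or is a vertex. If $e_\theta\notin D$, then $d_\theta(p,\tau)=0$ by Step 1, so $\PP_p(p_\tau=e_\theta)=0$ by Lemma \ref{l:d}(d). By the martingale property, the path up to $\tau$ therefore stays in $\co D$.

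\emph{Step 3: $\tau\le\tau_C$.} Take any $z\in(R(p)\cap I)\setminus C$ and $\theta\in\Theta(p,z)$. Since $\tau_C\le T_z$, Lemma \ref{l:gate}(a) gives $D\subset R_C(p)\subset Q^\theta_z$. The point $z$ is extreme in $Q^\theta_z$, so $z\in\co D$ implies $z\in A$. On the event $\{\tau_C<\tau\}$, however, $p_{\tau_C}$ is almost surely such a point $z$, lies in $\co D$ by Step 2, and does not lie in $A$. So this event is null.

(c) The policy $m_{\tau_C}$ is carried by $R_C(p)\setminus C$. By (F1) and (F2), this set carries a basic policy. Let $m$ be any such basic policy, and let $\tau$ be the time given by (b). Then $\tau\le\tau_C$. Also $\tau\ge\tau_C$, because the support of $m$ misses $C$. So $m=m_{\tau_C}$. By (F2), every simple policy on this set is a mixture of basic ones, and therefore equals $m_{\tau_C}$ too.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:cost}]
For $r>0$, take $\phi(z):=-\EE_z\int_0^\zeta e^{-rs}c(p_s)\dd s$ and use the strong Markov property.

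For $r=0$ this expectation may be infinite, so I split the cost into pieces. Define
\[
f(z):=\int_0^\infty e^{-t}\,\EE_z|p_t-z|^2\dd t .
\]
This function is positive on $I$ and zero at the vertices. The function $q(s):=\EE_z|p_s|^2$ is nondecreasing with values in $[0,1]$. Since martingale increments are orthogonal,
\[
\EE_z\int_0^\infty f(p_s)\dd s=\int_0^\infty e^{-t}\int_0^\infty[q(s+t)-q(s)]\dd s\dd t\le\int_0^\infty te^{-t}\dd t=1 .
\]
For $n\ge1$ let $c^n:=\min\{c,nf\}-\min\{c,(n-1)f\}$. Then $0\le c^n\le f$, and $\sum_nc^n=c$ on $I$. The function $\Phi_n(z):=\EE_z\int_0^\infty c^n(p_s)\dd s$ takes values in $[0,1]$, vanishes at the vertices, and satisfies
\[
\EE_p[\Phi_n(p_\tau)]=\Phi_n(p)-\EE_p\int_0^\tau c^n(p_s)\dd s .
\]

By Theorem \ref{t:exante}(b) with $C=I$ and by (F2), every simple policy $m$ at $\pi$ satisfies $\int\Phi_n\dd m\le\Phi_n(\pi)$. So the least concave function on $\co E=\Delta(\Theta)$ that dominates $\Phi_n$ on $E$ agrees with $\Phi_n$ at the interior point $\pi$. A supergradient there provides an affine function $L_n$ with $L_n\ge\Phi_n$ on $E$ and $L_n(\pi)=\Phi_n(\pi)$.

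The function $L_n-\Phi_n$ is nonnegative, vanishes at $\pi$, and satisfies \eqref{eq:cost} for the cost $c^n$. By monotone convergence, $\phi:=\sum_n(L_n-\Phi_n)$ satisfies
\[
\EE_p[\phi(p_\tau)]=\phi(p)+\EE_p\int_0^\tau c(p_s)\dd s\qquad\text{for all }\tau\le\zeta .
\]
Finally, given $y\in I$, choose $t$ with $\PP_\pi(T_y\le t)>0$. Taking $p=\pi$ and $\tau=T_y\wedge t\wedge\zeta$ gives $\phi(y)\,\PP_\pi(T_y\le t)\le t\sup c$. So $\phi$ is finite on $I$.
\end{proof}

\subsection{Equilibrium Analysis}

\begin{proof}[Proof of Theorem \ref{t:concave}]
Lemmas \ref{l:cost} and \ref{l:d}(b) give
\begin{equation}\label{eq:J}
J_i(p,\tau)=\phi_i(p)+\int g_i\dd m_\tau\qquad\text{for all }\tau\le\zeta,
\end{equation}
where $g_i$ is bounded above and both sides may be $-\infty$.

If $\tau$ is feasible, then by Theorem \ref{t:exante}(a), and because $S_i$ contains no vertex, $m_\tau$ is a policy carried by $R_{C_i}(p)\setminus S_i$. So (F1) gives $J_i(p,\tau)\le\phi_i(p)+V_i(p)$.

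Conversely, take a simple policy in \eqref{eq:V} with finite value. By (F2), some basic policy $m$ on its support does at least as well. Theorem \ref{t:exante}(b) provides a feasible $\tau$ with $m_\tau=m$. Hence the best-response value is $\phi_i(p)+V_i(p)$.

By \eqref{eq:J}, the profile is an equilibrium if and only if $\int g_i\dd m_{\tau_\cO}=V_i(p)$ for all $i$ and $p\in I$. For $p\in\cO$, Theorem \ref{t:exante}(c) identifies $m_{\tau_\cO}$ with the policy in (i). For $p\notin\cO$, it is the unit mass at $p$.
\end{proof}

For the remaining proofs, sampling is free. If $C=I$, $S=\emptyset$ and $y\in R(p)\cap I$, then
\begin{equation}\label{eq:prize}
W[\one_y]=\PP_p(T_y<\infty),\qquad V[\one_y]=\alpha(p,y).
\end{equation}
The first equality is clear. For the second, every policy satisfies $m(y)\,y\le p$, so $m(y)\le\alpha(p,y)$. This bound is attained by placing the remainder $p-\alpha(p,y)y$ on the vertices $e_\theta$ with $p(\theta)>0$, all of which lie in $R(p)$.

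\begin{proof}[Proof of Theorem \ref{t:converse}]
Theorem \ref{t:concave} shows that (a) implies (b) and (c). Suppose that sure passage fails at $p\in I$ and $y\in R(p)\cap I$.

\emph{Failure of (b).} Choose a minimal coalition $G\in\cG$ and a player $i\in G$. Let $u_i=\one_y$, and let $u_j=0$ for $j\ne i$. Set $\cO_i=I\setminus\{y\}$, $\cO_j=\emptyset$ for $j\in G\setminus\{i\}$, and $\cO_j=I$ for $j\notin G$. By minimality, every decisive coalition without $i$ contains a player outside $G$. Hence $C_i=I$, $S_i=\emptyset$ and $\cO=I\setminus\{y\}$.

This profile is an equilibrium, since $i$ can do no better than to stop at $y$ and the others are indifferent. But \eqref{eq:bayes} and \eqref{eq:prize} give
\[
U_i(p)=\PP_p(T_y<\infty)<\alpha(p,y)=V_i(p).
\]

\emph{Failure of (c).} Let $A_n:=\{z\in E:|z-y|\le1/n\}$ and $T:=\lim_nT_{A_n}$. On the event that all $T_{A_n}$ are finite, $p_{T_{A_n}}\to y$. There $T<\infty$, because $p_\infty\ne y$, and quasi-left-continuity gives $p_T=y$ almost surely. Hence
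\[
\PP^\theta_p(T_{A_n}<\infty)\downarrow\PP^\theta_p(T_y<\infty)<1\qquad\text{whenever }p(\theta)>0.
\]
Fix $n$ so large that $A_n\subset I$ and all these probabilities are below one. Let every player use $\cO=I\setminus A_n$.

Under unilateral stopping, $C_i=\cO$ and $S_i=\emptyset$. A deviation can only end sampling earlier, and $u_i$ is convex, so the profile is an equilibrium by Jensen's inequality. Every $e_\theta$ with $p(\theta)>0$ lies in $R_\cO(p)$, so $V_i(p)=1$. On the other hand, $A_n$ is visited with positive probability because $y\in R(p)$, and $u_i<1$ on $A_n$. So $U_i(p)<1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:ratio}]
Let $Y:=R_C(p)\setminus S$. For feasible $\tau$, the law of $p_\tau$ is a policy carried by $Y$. So $W[u]\le V[u]$ by (F1). No constant above $\rho$ can work, by the definition of $\rho$. The formula for the unconstrained case follows from \eqref{eq:bayes} and \eqref{eq:prize}, together with $W[\one_{e_\theta}]=V[\one_{e_\theta}]=p(\theta)$.

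For the lower bound, assume $\rho>0$. Let $m$ be a simple policy at $p$ with support $A\subset Y$, and use the notation of Lemma \ref{l:riesz} with $r=0$. For $y\in A$,
\[
h_y(p)=W[\one_y]\ge\rho V[\one_y]\ge\rho\,m(y)>0 .
\]
So each $z\in A\cap C$ is visited before $\tau_C$ with positive probability, and the strong Markov property gives $R_C(z)\subset R_C(p)$. The same inclusion is trivial for $z\in A\setminus C$.

Fix $y\in A$. Draw the initial belief from $m$ and stop at $T_y\wedge\tau_C$. The resulting law has mean $p$ and is carried by $Y$. By (F1), its mass at $y$ satisfies
\begin{equation}\label{eq:rho}
\sum_{z\in A}m(z)h_y(z)\le V[\one_y]\le h_y(p)/\rho .
\end{equation}

On $A$, define $v_0:=0$ and $v_{k+1}:=\max\{u,Mv_k\}$. This sequence increases to a bounded limit $v=\max\{u,Mv\}$. Lemma \ref{l:riesz} gives $v=\sum_{y\in A}b_yh_y$ on $A$ with $b_y\ge0$.

By induction on $k$, some feasible time started at $z\in A$ earns at least $v_k(z)$. Indeed, the player can stop at once, or wait until $\sigma_z$ and continue from there, and all other outcomes contribute nonnegatively because $u\ge0$. Let $\mu(z):=\PP_p(p_{T_A\wedge\tau_C}=z)$. Waiting for $A$ and then using these times shows that $W[u]\ge\sum_{z\in A}\mu(z)v(z)$. Since $\sum_{z\in A}\mu(z)h_y(z)=h_y(p)$, inequality \eqref{eq:rho} yields
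\[
W[u]\ge\sum_{y\in A}b_yh_y(p)\ge\rho\sum_{z\in A}m(z)v(z)\ge\rho\int u\dd m .
\]
Take the supremum over $m$.
\end{proof}

\section{Proofs for the Applications}

\begin{proof}[Proof of Proposition \ref{p:tree}]
\emph{Trees have sure passage.} Suppose that $R(p)$ is a finite tree with a leaf $x\in I$. Take a short terminal segment $[x,w]\subset I$ such that $[x,w)$ is relatively open in $R(p)$. At some date $t$, the belief lies in $[x,w)$ with positive probability. It must later leave this set, since it converges to a vertex, and it can leave only through $w$. This contradicts optional stopping. So every leaf is a vertex.

Any $y\in R(p)\cap I$ therefore lies on the arc from $p$ to some leaf $e_\theta$, and $p(\theta)>0$. In state $\theta$, the path is a continuous curve in the tree from $p$ to $e_\theta$. It must pass through $y$.

\emph{Sure passage gives a tree.} Fix $p\in I$ and $\theta$ with $p(\theta)>0$, and write $\Gamma_\theta$ for $\Gamma_\theta(p)$. Note that $\Theta(p,w)\subset\Theta(p,z)$ whenever $w$ is close enough to $z$.

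By Lemma \ref{l:gate}(c), the $\theta$-coordinate is injective on the compact set $\Gamma_\theta$. I claim that its image is $[p(\theta),1]$. If not, there are $y,z\in\Gamma_\theta$ with $y(\theta)<z(\theta)$ and with no point of $\Gamma_\theta$ having its coordinate strictly in between. In state $\theta$ the path reaches $z$, in finite time or in the limit. By continuity it first visits beliefs $w\ne z$ in $R(p)$ arbitrarily near $z$. By Lemma \ref{l:gate}(a), these satisfy $w(\theta')<z(\theta')$ for all $\theta'\in\Theta(p,z)$. Take such a $w$ close to $z$, and take $\theta'\in\Theta(p,w)\subset\Theta(p,z)$. Lemma \ref{l:gate}(c) for the state $\theta'$ gives $\Theta(p,z)\subset\Theta(p,w)$. So $w\in\Gamma_\theta$ and $y(\theta)<w(\theta)<z(\theta)$, a contradiction.

Thus $\Gamma_\theta$ is an arc $\gamma:[p(\theta),1]\to R(p)$ from $p$ to $e_\theta$, parametrized by the $\theta$-coordinate. By Lemma \ref{l:gate}(c), the set $\Theta(p,\gamma(s))$ shrinks as $s$ grows. Hence any two arcs $\Gamma_\theta$ and $\Gamma_{\theta'}$ meet in a closed initial piece of each. Their union over all states, which is $R(p)$, is therefore connected and has no cycle.

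It remains to show that $\gamma$ is piecewise affine. Apart from finitely many points, $[p(\theta),1]$ is a finite union of open intervals on each of which $\Theta(p,\gamma(s))$ is constant. Let $J$ be one of these intervals, with constant value $\Theta_J$, and take $s<s'$ in $J$.

Let $w\in R(p)$ be close to $\gamma(s)$, and let $\theta'\in\Theta(p,w)\subset\Theta_J$. On $J$, the $\theta'$-coordinate of $\gamma$ is proportional to the parameter, so $w(\theta')<\gamma(s')(\theta')$. Lemma \ref{l:gate}(c) then gives $\Theta_J\subset\Theta(p,w)$, and so $w\in\Gamma_\theta$. Consequently, for $a<s<b$ in $J$, the set $\gamma((a,b))$ is relatively open in $R(p)$.

The belief $\gamma(s)$ is visited from $p$ with positive probability, so the path started at $\gamma(s)$ stays in $R(p)$. It leaves $\gamma((a,b))$ through $\gamma(a)$ or $\gamma(b)$. By optional stopping, $\gamma(s)$ lies on the segment between these two points. So $\gamma$ is affine on $J$.
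\end{proof}

\begin{proof}[Proof of Proposition \ref{p:levy}]
In the two listed cases, the log-likelihood ratio skips no reachable level. It tends to $+\infty$ in one state and to $-\infty$ in the other, which gives sure passage.

Conversely, assume sure passage. Work in $\RR^\Theta$ modulo constant vectors. Let $\Lambda$ be the closure of the union over $t$ of the supports of $\ell_t$. This set is the same in every state, because the conditional laws are equivalent up to each finite date. It is closed under addition, and its points correspond to the full-support beliefs in $R(\pi)$.

Let $K_\theta:=\{x:x_\theta\ge x_{\theta'}\text{ for all }\theta'\}$. This is a closed convex cone with $K_\theta\cap(-K_\theta)=\{0\}$. Points of $\Lambda\cap K_\theta$ correspond to beliefs in $\Gamma_\theta(\pi)$. So the inequality $y\ge\lambda z$ in Lemma \ref{l:gate}(c) gives
\begin{equation}\label{eq:chain}
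x-x'\in K_\theta\cup(-K_\theta)\qquad\text{for all }x,x'\in\Lambda\cap K_\theta .
\end{equation}

Since $p_t\to e_\theta$ in state $\theta$, the set $\Lambda$ contains an interior point $x$ of $K_\theta$. Suppose that some $x'\in\Lambda$ is not a multiple of $x$. After adding a large integer multiple of $x$, I may assume that $x'\in K_\theta$. By \eqref{eq:chain} and the convexity of $K_\theta$, every integer combination of $x$ and $x'$ lies in $K_\theta\cup(-K_\theta)$. By scaling and closedness, so does the plane they span. The punctured plane is then split into two disjoint, nonempty, relatively closed sets, which contradicts its connectedness.

So $\Lambda$ lies on a line. It meets the interior of every $K_\theta$, and a half-line from the origin meets at most one of these interiors. Hence $|\Theta|=2$.

Now $\Lambda\subset\RR$ is closed, is closed under addition, and has elements of both signs. It is therefore a group. Indeed, if $x,x'\in\Lambda$ have opposite signs, there are positive integers $j,k$ with $jx+kx'$ arbitrarily close to zero, and then $(j-1)x+kx'\in\Lambda$ approximates $-x$. So $\Lambda=\RR$, or $\Lambda=b\mathbb Z$ for some $b>0$.

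By Lemma \ref{l:gate}(a), the process $\ell$ cannot exceed a positive level $x\in\Lambda$ before hitting it. If its L\'evy measure charged $(x,\infty)$, then with positive probability it would jump over $x$ before leaving a small neighborhood of $0$. So there are no jumps larger than any positive element of $\Lambda$, and the same holds for downward jumps.

If $\Lambda=\RR$, the process is thus continuous and moves in both directions, so it is a nondegenerate Brownian motion with drift. If $\Lambda=b\mathbb Z$, it is a random walk with steps $\pm b$.
\end{proof}

\end{document}
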